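\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Minimal hypersurfaces asymptotic to Lawson cones]{An elementary approach to the Jacobi operator of minimal hypersurfaces asymptotic to Lawson cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Agudelo and Rizzi on the strict stability, the Morse index and the nondegeneracy of the $O(m)\times O(n)$-invariant minimal hypersurfaces asymptotic to a Lawson cone $C_{m,n}$. Nondegeneracy follows from one comparison with the Jacobi fields of the translations. This argument does not use stability, so it classifies all bounded Jacobi fields also when $m+n\le 7$. Strict stability follows, with an explicit constant, from an explicit supersolution.
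\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the second variation of the area for a family of minimal hypersurfaces in $\R^{N+1}$, $N\ge3$. We first fix the terminology.

Let $\Sigma\subset\R^{N+1}$ be a smooth minimal hypersurface with unit normal $\nu_\Sigma$ and second fundamental form $A_\Sigma$. Its \emph{Jacobi operator} and the associated quadratic form are
$$
J_\Sigma:=\Delta_\Sigma+|A_\Sigma|^2,\qquad
\Q_\Sigma(\phi):=\int_\Sigma\big(|\nabla_\Sigma\phi|^2-|A_\Sigma|^2\phi^2\big)\,d\sigma .
$$
The solutions of $J_\Sigma\phi=0$ are the \emph{Jacobi fields}. Translations produce the Jacobi fields $e\cdot\nu_\Sigma$, $e\in\R^{N+1}$, and dilations produce $\zeta(\xi):=\xi\cdot\nu_\Sigma(\xi)$. Linear combinations of these fields and of those produced by rotations are called \emph{geometric}.

\begin{definition}
\begin{enumerate}
\item $\Sigma$ is strictly stable if $\Q_\Sigma$ is positive definite on $C^\infty_c(\Sigma)$, and unstable if $\Q_\Sigma$ takes a negative value there.
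\item The Morse index of $\Sigma$ is the supremum of the dimensions of the subspaces of $C^\infty_c(\Sigma)$ on which $\Q_\Sigma$ is negative definite.
\item $\Sigma$ is nondegenerate if it has no bounded Jacobi fields other than geometric ones.
\end{enumerate}
\end{definition}

From now on $m,n\ge2$, $N+1=m+n$, and points are written as $\xi=(x,y)\in\R^m\times\R^n$. The Lawson cone is
$$
C_{m,n}:=\{(n-1)|x|^2=(m-1)|y|^2\}.
$$
The hypersurfaces that we study are provided by the following known result.

\begin{theorem}[\cite{ABPRS,M}]\label{th-existence}
There is a smooth curve $(a,b):[0,\infty)\to\R^2$, parametrised by arc length, with $(a,b)(0)=(1,0)$, $(a',b')(0)=(0,1)$ and $a,b>0$ in $(0,\infty)$, such that
$$
\Sigma_{m,n}:=\{(a(s)\x,b(s)\y):\ s\ge0,\ \x\in S^{m-1},\ \y\in S^{n-1}\}
$$
is a smooth embedded minimal hypersurface.
\end{theorem}

We shall use no other information about $\Sigma_{m,n}$. Agudelo and Rizzi \cite{AR} consider smooth $O(m)\times O(n)$-invariant minimal hypersurfaces which avoid the origin and, outside a compact set, are a normal graph over $C_{m,n}$. The profile curve of such a hypersurface has one end, and it has no compact component because $\R^{N+1}$ contains no closed minimal hypersurface. It is therefore a half-line starting on an axis, which it meets orthogonally by smoothness. So, up to a dilation and an exchange of the two factors, the hypersurface is $\Sigma_{m,n}$ or $\Sigma_{n,m}$.

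The main results of \cite{AR} are Theorems 1.3, 1.5 and 1.6 there. They state that, for $m+n\ge8$, those of these hypersurfaces which lie on one side of the cone are strictly stable and nondegenerate, and that, for $m+n\le7$, the Morse index is infinite and the bounded \emph{invariant} Jacobi fields are geometric. Strict stability is obtained in a quantitative form \cite[Proposition 4.1]{AR} on the space
$$
X:=\{\phi\in H^1_{loc}(\Sigma):\ |\nabla_\Sigma\phi|,\ |\xi|^{-1}\phi\in L^2(\Sigma)\}.
$$
The next three theorems contain all these statements.

\begin{theorem}\label{th-stability}
Let $m+n\ge8$ and $\Sigma=\Sigma_{m,n}$.
\begin{enumerate}
\item If $(m,n)\ne(6,2)$, then $\Sigma$ does not meet $C_{m,n}$, the field $\zeta$ has no zeros, and
\begin{equation}\label{hardy}
\Q_\Sigma(\phi)\ge\frac{m-1}{200}\int_\Sigma\frac{\phi^2}{|x|^2}\,d\sigma
\ge\frac1{200\,m}\int_\Sigma|A_\Sigma|^2\phi^2\,d\sigma\qquad\forall\,\phi\in X .
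\end{equation}
\item If $(m,n)=(6,2)$, then $\Sigma$ crosses $C_{m,n}$ and is unstable.
\end{enumerate}
In particular, $\Sigma$ is strictly stable whenever it lies on one side of the cone.
\end{theorem}

\begin{remark}
The existence statement quoted as Theorem 1.2 in \cite{AR} asserts that there is an invariant hypersurface on each side of the cone whenever $m+n\ge8$. By part (2), one of the two sides contains none when $\{m,n\}=\{2,6\}$. Thus part (1) applies to every hypersurface which has the properties listed in that statement. The exceptional behaviour of this cone, which is stable but not area minimising, is known from the work of Sim\~oes \cite{Simoes} and Lin \cite{Lin}.
\end{remark}

\begin{theorem}\label{th-index}
Let $m+n\le7$ and $\Sigma=\Sigma_{m,n}$. There is an infinite dimensional space of $O(m)\times O(n)$-invariant functions $\phi\in C^\infty_c(\Sigma)$ on which
$$
\Q_\Sigma(\phi)\le-\frac1{10}\int_\Sigma|A_\Sigma|^2\phi^2\,d\sigma ,
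$$
and the Morse index of $\Sigma$ is infinite.
\end{theorem}

\begin{theorem}\label{th-nondegeneracy}
For all $m,n\ge2$ the hypersurface $\Sigma=\Sigma_{m,n}$ is nondegenerate. More precisely, its bounded Jacobi fields are exactly the functions
$$
c\,\zeta+e\cdot\nu_\Sigma,\qquad c\in\R,\quad e\in\R^{N+1}.
$$
They form a space of dimension $N+2$, and the $O(m)\times O(n)$-invariant ones are the multiples of $\zeta$.
\end{theorem}

For $m+n\le7$, Theorem \ref{th-nondegeneracy} removes the symmetry assumption on the Jacobi field, which is made in \cite{AR} and also in the later papers \cite{AR2,AR3}.

Let us compare the proofs. In \cite{AR}, nondegeneracy for $m+n\ge8$ is deduced from strict stability and from the asymptotics, at both endpoints, of a fundamental system for each Fourier mode. Strict stability is deduced by compactness from an injectivity theorem in weighted Sobolev spaces. That theorem rests on the theory of indicial roots and on a maximum principle in unbounded domains, and it is applied by means of the results of Hardt and Simon \cite{HS} on strictly minimising cones. None of these tools is needed here. (The injectivity theorem also covers other cones, which we do not discuss.) We use three computations in one variable: a monotone energy for the profile curve, a supersolution for Theorem \ref{th-stability}, and a Wronskian identity for Theorem \ref{th-nondegeneracy}.

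The underlying principles are classical. We separate variables as in \cite{AR}. Excluding higher spherical harmonics through the sign of the translation mode is a standard device for radial ground states, see for instance \cite{W}, and \cite{OP} for a recent use in a free boundary problem. For the relation between positive solutions and stability see \cite{FS}. Barriers for the equation of the profile curve go back to \cite{BDG}, see also \cite{D,MY}, and explicit stability inequalities for the cones themselves are proved in \cite{DM,Liu}. The proof of Theorem \ref{th-index} is, like the one in \cite{AR}, the instability argument of Simons \cite{Simons} transplanted to the end of $\Sigma$. What we add is the observation that the translation modes settle nondegeneracy regardless of stability, together with the supersolution \eqref{def-u}.

Section \ref{sec-notations} collects the facts about the profile curve. In Section \ref{sec-positivity} we construct the supersolution, and in Section \ref{sec-stability} we prove Theorems \ref{th-stability} and \ref{th-index}. Section \ref{sec-nondegeneracy}, which depends only on Section \ref{sec-notations}, contains the proof of Theorem \ref{th-nondegeneracy}.

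\section{Preliminaries and notations}\label{sec-notations}

We write $\Sigma=\Sigma_{m,n}$ and
$$
p:=m-1,\qquad q:=n-1,\qquad M:=p+q=N-1,\qquad w:=a^pb^q .
$$
The metric of $\Sigma$ is $ds^2+a^2g_{S^p}+b^2g_{S^q}$. Hence $d\sigma=w\,ds\,d\x\,d\y$ and
\begin{equation}\label{def-L}
J_\Sigma=L+\frac{\Delta_{S^p}}{a^2}+\frac{\Delta_{S^q}}{b^2},\qquad
Lf:=\frac{(wf')'}{w}+|A_\Sigma|^2f .
\end{equation}
We choose $\nu_\Sigma=(b'\x,-a'\y)$, so that $\zeta=ab'-a'b$. With $k:=a''b'-a'b''$, the eigenvalues of $d\nu_\Sigma$ are $-k$, $b'/a$ and $-a'/b$, with multiplicities $1$, $p$ and $q$. By minimality,
\begin{equation}\label{curvatures}
k=p\,\frac{b'}a-q\,\frac{a'}b,\qquad
|A_\Sigma|^2=k^2+p\Big(\frac{b'}a\Big)^2+q\Big(\frac{a'}b\Big)^2 .
\end{equation}
Letting $s\to0$ in the first identity we find
\begin{equation}\label{k0}
k(0)=a''(0)=p/n .
\end{equation}

The components of $\x$ and of $\y$ are eigenfunctions of $-\Delta_{S^p}$ and of $-\Delta_{S^q}$, with eigenvalues $p$ and $q$. Since the coordinate functions are harmonic on $\Sigma$, this gives
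\begin{equation}\label{harmonic}
(wa')'=\frac{pw}a,\qquad (wb')'=\frac{qw}b .
\end{equation}
Since $\zeta$ and the components of $\nu_\Sigma$ are Jacobi fields, we have in the same way
\begin{equation}\label{geometric}
L\zeta=0,\qquad Lb'=\frac p{a^2}\,b',\qquad La'=\frac q{b^2}\,a' .
\end{equation}

\begin{lemma}\label{lemma-profile}
The functions $a'$ and $b'$ are positive in $(0,\infty)$, $\zeta$ is bounded, and
\begin{equation}\label{slopes}
a'=\sqrt{p/M}+O(s^{-1}),\qquad b'=\sqrt{q/M}+O(s^{-1})\qquad\text{as }s\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows by integrating \eqref{harmonic}, because $w(0)=0$. Again by \eqref{harmonic}, the function $\delta:=\sqrt q\,a-\sqrt p\,b$ solves $(w\delta')'=-\sqrt{pq}\,w\delta/(ab)$. Therefore
$$
\big(ab\,\delta'^2+\sqrt{pq}\,\delta^2\big)'=-\big((2p-1)a'b+(2q-1)ab'\big)\,\delta'^2\le0 ,
$$
so $\delta$ and $ab\,\delta'^2$ are bounded. As $a'+b'\ge1$, we have $a+b\ge s$. Together with the bound on $\delta$, this gives $a,b\ge cs$ for some $c>0$ and all large $s$, and then $\delta'=O(s^{-1})$. This proves \eqref{slopes}, because $(a',b')$ is a unit vector with positive entries. Finally, $\sqrt q\,\zeta=\delta b'-\delta'b$ is bounded.
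\end{proof}

Integrating \eqref{slopes} and using \eqref{curvatures} we obtain, as $s\to\infty$,
\begin{equation}\label{infinity}
s^{-M}w\to c_0>0,\qquad \frac{sw'}w=M+O(s^{-1/2}),\qquad s^2|A_\Sigma|^2=M+O(s^{-1/2}).
\end{equation}

\section{Positivity result}\label{sec-positivity}

The purpose of this section is to prove the following two statements.

\begin{proposition}\label{prop-super}
Let $m+n\ge8$ and $(m,n)\ne(6,2)$. Set $\kappa:=2/5$ if $n\ge3$ and $\kappa:=5/8$ if $n=2$. Then $\zeta>0$, $k>0$ and $pb^2<qa^2$ everywhere, and
\begin{equation}\label{def-u}
u:=b'\exp\Big(-\kappa p\int_0^s\frac b{a^2b'}\Big)\qquad\text{satisfies}\qquad
Lu\le-\frac p{200\,a^2}\,u .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-exception}
If $(m,n)=(6,2)$, then $\zeta$ vanishes somewhere, and $pb^2>qa^2$ at its first zero.
\end{proposition}

For $s>0$ and $\eta\in\R$ we set
\begin{equation}\label{def-E}
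\begin{gathered}
t:=\frac{pb^2}{qa^2},\qquad \mu:=\frac{ba'}{ab'},\\
E(\eta):=1-\eta+2\mu\eta-\eta(1-\eta t)\Big(q+\frac{p\mu^2}t\Big).
\end{gathered}
\end{equation}
The dependence on $s$ is left implicit. Note that $q+p\mu^2/t=q/b'^2$.

\begin{lemma}\label{lemma-riccati}
Let $v>0$ and $\eta$ be smooth functions on a subinterval of $(0,\infty)$ such that $\big(\log(v/b')\big)'=-p\eta b/(a^2b')$. Then
$$
\frac{a^2}p\,\frac{Lv}v=E(\eta)-\frac b{b'}\,\eta' .
$$
\end{lemma}

\begin{proof}
Put $z:=p\eta b/(a^2b')$. The equation for $b'$ in \eqref{geometric} gives
$$
\frac{Lv}v=\frac p{a^2}+z^2-\frac{(wb'^2z)'}{wb'^2}.
$$
We write $wb'^2z=p\eta\,(wb')\,b/a^2$ and use \eqref{harmonic} to get
$$
\frac{a^2}p\,\frac{(wb'^2z)'}{wb'^2}=\frac b{b'}\,\eta'+\eta\Big(\frac q{b'^2}+1-2\mu\Big).
$$
Since $a^2z^2/p=\eta^2t\,q/b'^2$, the formula follows.
\end{proof}

Recall that $\zeta(0)=1$. Let $[0,s_*)$, with $s_*\le\infty$, be the maximal interval on which $\zeta>0$, and define there
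$$
\omega:=\frac{a^2k}{p\,\zeta}.
$$
Since $(\zeta/b')'=-bk/b'^2$, Lemma \ref{lemma-riccati} applies to $v=\zeta$ and $\eta=\omega$. With \eqref{k0} it yields
\begin{equation}\label{riccati}
\frac b{b'}\,\omega'=E(\omega)\quad\text{in }(0,s_*),\qquad \omega(0)=\frac1n .
\end{equation}
As $E(0)=1$, the function $\omega$ cannot have a first zero, so $\omega>0$. Moreover $\zeta=ab'(1-\mu)$ and, by \eqref{curvatures}, $k=(pb'/a)(1-\mu/t)$. Hence
\begin{equation}\label{relation}
0<\mu<1,\qquad t-\mu=\omega t(1-\mu)>0\qquad\text{in }(0,s_*).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-super}]
We claim that, at every point of $(0,s_*)$,
\begin{equation}\label{claim}
\omega\le\kappa\quad\Longrightarrow\quad t<1\ \text{ and }\ E(\kappa)\le-\frac1{200}.
\end{equation}
Indeed, if $\omega\le\kappa$, then $t-\mu\le\kappa t(1-\mu)$ by \eqref{relation}. In particular $t-\mu<t(1-\mu)$, which means $t<1$. The same inequality then gives
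$$
t\le\mu+\kappa(1-\mu)\qquad\text{and}\qquad\frac{\mu(1-\kappa t)}t\ge1-\kappa .
$$
We insert these two bounds in \eqref{def-E}:
\begin{align*}
E(\kappa)&\le1-\kappa+2\mu\kappa-q\kappa+q\kappa^2\big(\mu+\kappa(1-\mu)\big)-p\mu\kappa(1-\kappa)\\
&=(1-\mu)\Big[(1-\kappa)\big(1-q\kappa(1+\kappa)\big)\Big]+\mu\Big[1+\kappa-M\kappa(1-\kappa)\Big].
\end{align*}
If $n\ge3$, then $q\ge2$, $M\ge6$ and $\kappa=2/5$, so the two square brackets are at most $-9/125$ and $-1/25$. If $n=2$, then $q=1$, $M\ge7$ and $\kappa=5/8$, so they are at most $-3/512$ and $-1/64$. All four numbers are less than $-1/200$, and \eqref{claim} is proved.

Now $\omega(0)=1/n<\kappa$. At a first point where $\omega=\kappa$ we would have $\omega'\ge0$, contrary to \eqref{riccati} and \eqref{claim}. Thus $\omega<\kappa$ in $[0,s_*)$, and so
$$
\zeta=b'\exp\Big(-p\int_0^s\frac{\omega b}{a^2b'}\Big)\ge u\qquad\text{in }[0,s_*).
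$$
Since $u$ is positive on $[0,\infty)$, this forces $s_*=\infty$. Hence $\zeta>0$, $k>0$, and the conclusion of \eqref{claim} holds for all $s>0$. Lemma \ref{lemma-riccati} with $\eta\equiv\kappa$ gives \eqref{def-u}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exception}]
Here $p=5$ and $q=1$. By \eqref{relation} we have $\mu(1-\omega t)/t=1-\omega$ and $t>\mu$, so \eqref{riccati} becomes
\begin{equation}\label{riccati-62}
\frac b{b'}\,\omega'=1-2\omega-3\mu\omega+(t+5\mu)\omega^2>(2\omega-1)(3\mu\omega-1).
\end{equation}
For small $s>0$ we have $3\mu\omega<1$, and therefore $\omega'>0$ wherever $\omega\le1/2$. Since $\omega(0)=1/2$, it follows that $\omega>1/2$ for small $s>0$. This persists on $(0,s_*)$, because $\omega'>0$ at any point where $\omega=1/2$.

Suppose that $s_*=\infty$. By \eqref{slopes}, $\mu\to1$, so for large $s$ the right-hand side of \eqref{riccati-62} is at least $(2\omega-1)^2$. Then $(2\omega-1)^{-1}+2\log b$ is eventually decreasing, which is absurd since $b\to\infty$. Thus $s_*<\infty$.

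The zero $s_*$ is simple, because $\zeta$ is a nontrivial solution of $L\zeta=0$. From $(\zeta/b')'=-bk/b'^2$ we get $k(s_*)>0$. As $\mu(s_*)=1$ and $k=(pb'/a)(1-\mu/t)$, we conclude that $t(s_*)>1$.
\end{proof}

\section{Stability properties}\label{sec-stability}

We begin with the case $m+n\ge8$.

\begin{proof}[Proof of Theorem \ref{th-stability}]
(1) By Proposition \ref{prop-super}, only \eqref{hardy} remains to be proved. Let $\phi\in C^\infty_c(\Sigma)$ and let $u$ be as in \eqref{def-u}. With primes denoting derivatives in $s$, we have the identity
$$
w\big(\phi'^2-|A_\Sigma|^2\phi^2\big)=w\Big(\phi'-\frac{u'}u\phi\Big)^2-w\,\frac{Lu}u\,\phi^2+\Big(w\,\frac{u'}u\,\phi^2\Big)' .
$$
We integrate in $(s,\x,\y)$. The last term contributes nothing, since $w(0)=0$. As $|\nabla_\Sigma\phi|^2\ge\phi'^2$ and $a=|x|$, the first inequality in \eqref{hardy} follows from \eqref{def-u}. For the second one, $k>0$ and \eqref{curvatures} give
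$$
|A_\Sigma|^2\le\Big(k+q\,\frac{a'}b\Big)^2+p\Big(\frac{b'}a\Big)^2=(p^2+p)\frac{b'^2}{a^2}\le\frac{m(m-1)}{|x|^2}.
$$

By \eqref{slopes}, $|\xi|/|x|$ is bounded on $\Sigma$. So all the terms in \eqref{hardy} are continuous for the norm $\|\nabla_\Sigma\phi\|_{L^2}+\||\xi|^{-1}\phi\|_{L^2}$ of $X$. Multiplying by cut-off functions $\chi(|\xi|/R)$, whose gradients are bounded by $C/|\xi|$, and then smoothing, we see that $C^\infty_c(\Sigma)$ is dense in $X$. Hence \eqref{hardy} holds on $X$.

(2) We have $pb^2<qa^2$ at $s=0$, while the opposite inequality holds at $s_*$ by Proposition \ref{prop-exception}. So $\Sigma$ crosses the cone. Moreover, $\zeta$ is positive in the bounded domain $\{s<s_*\}$ and vanishes on its boundary. The first Dirichlet eigenvalue of $-J_\Sigma$ is therefore zero on this domain, and negative on $\{s<s_*+1\}$.
\end{proof}

In low dimension it is enough to rescale one test function.

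\begin{proof}[Proof of Theorem \ref{th-index}]
Since $2\le M\le5$, the number $\gamma:=\frac9{10}M-\frac14(M-1)^2$ is positive. Stretching a bump function, we find $g\in C^\infty_c(\R)$ with $\int_\R(g'^2-\gamma g^2)<0$. Let $\chi(r):=r^{-(M-1)/2}g(\log r)$ and $\phi_R:=\chi(s/R)$. By \eqref{infinity}, as $R\to\infty$ the quantity
$$
R^{1-M}\Big(\Q_\Sigma(\phi_R)+\frac1{10}\int_\Sigma|A_\Sigma|^2\phi_R^2\,d\sigma\Big)
$$
tends to a positive multiple of
$$
\int_0^\infty\Big(\chi'^2-\frac{9M}{10\,r^2}\chi^2\Big)r^M\,dr=\int_\R(g'^2-\gamma g^2)<0 .
$$
Choose $R_j\to\infty$ such that this quantity is negative for each $R=R_j$ and the functions $\phi_{R_j}$ have disjoint supports. On their span the form $\Q_\Sigma(\phi)+\frac1{10}\int_\Sigma|A_\Sigma|^2\phi^2\,d\sigma$ is negative definite, and hence so is $\Q_\Sigma$.
\end{proof}

\section{Nondegeneracy}\label{sec-nondegeneracy}

In this section $m,n\ge2$ are arbitrary. We compare each Fourier coefficient of a bounded Jacobi field with one of the three functions in \eqref{geometric}.

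\begin{proof}[Proof of Theorem \ref{th-nondegeneracy}]
The field $\zeta$ and the $N+1$ components of $\nu_\Sigma=(b'\x,-a'\y)$ are bounded, by Lemma \ref{lemma-profile}. They are nonzero functions of $s$ multiplied by mutually orthogonal functions on $S^p\times S^q$, of which only the first is constant. So they are linearly independent, and their invariant combinations are the multiples of $\zeta$.

Conversely, let $\phi$ be a bounded Jacobi field. It is smooth by elliptic regularity. Given spherical harmonics $Y$ on $S^p$ and $Z$ on $S^q$, of degrees $i$ and $j$, we set
$$
f(s):=\int_{S^p\times S^q}\phi\big(a(s)\x,b(s)\y\big)\,Y(\x)Z(\y)\,d\x\,d\y .
$$
This function is bounded and smooth on $[0,\infty)$. If $j\ge1$, then $Z$ has mean zero, so $f(0)=0$. By \eqref{def-L},
$$
Lf=\Big(\frac{i(i+p-1)}{a^2}+\frac{j(j+q-1)}{b^2}\Big)f .
$$
We choose
$$
h:=\zeta\ \text{ if }i=j=0,\qquad h:=b'\ \text{ if }i\ge1,\qquad h:=a'\ \text{ if }i=0,\ j\ge1 .
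$$
By \eqref{geometric}, the Wronskian $W:=w(f'h-fh')$ satisfies
\begin{equation}\label{wronskian}
W(0)=0,\qquad W'=wVfh,\qquad V=\frac{\alpha}{a^2}+\frac{\beta}{b^2},
\end{equation}
where $\alpha$ and $\beta$ are nonnegative integers, and they both vanish exactly when $i+j\le1$.

If $i+j\le1$, then $W\equiv0$, so $f$ is a constant multiple of $h$.

If $i+j\ge2$, we show that $f\equiv0$. In this case $V\ge(1+s)^{-2}$, because $a,b\le1+s$. By Lemma \ref{lemma-profile}, $h$ is positive in $(0,\infty)$ and has a positive limit at infinity. The quotient $g:=f/h$ is therefore bounded at infinity. It is also bounded near $0$: either $h(0)=1$, or $h=a'$, and then $f(0)=0$ and $h'(0)>0$ by \eqref{k0}. Since $W=wh^2g'$, integrating $(gW)'$ from $0$ and using \eqref{wronskian} we obtain
\begin{equation}\label{monotone}
wh^2gg'(s)=\int_0^swh^2\big(g'^2+Vg^2\big).
\end{equation}
Hence $g^2$ is nondecreasing. Suppose that $g\not\equiv0$. Since $w\sim c_0s^M$ with $M\ge2$, the right-hand side of \eqref{monotone} is at least $c_1s^{M-1}$ for large $s$, with $c_1>0$. Then $(g^2)'\ge c_2/s$ for large $s$, with $c_2>0$, which contradicts the boundedness of $g$.

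The products $YZ$ span a dense subspace of $L^2(S^p\times S^q)$. It follows that $\phi$ is a linear combination of $\zeta$ and of the components of $b'\x$ and $a'\y$, that is, $\phi=c\,\zeta+e\cdot\nu_\Sigma$.
\end{proof}

\begin{remark}
For $m+n\le7$, Theorem 5.2 of \cite{AR} also records the decay rate
$$
0<\limsup_{|\xi|\to\infty}|\xi|^{\frac{N-2}2}|\zeta(\xi)|<\infty .
$$
This too follows from Section \ref{sec-notations}. Set $G(\tau):=e^{(M-1)\tau/2}\zeta(e^\tau)$ and $\Lambda:=M-\frac14(M-1)^2>0$. By \eqref{infinity}, the equation $L\zeta=0$ reads $G''+\Lambda G=O(e^{-\tau/2})(|G|+|G'|)$. So the derivative of $\log(G'^2+\Lambda G^2)$ is integrable at $+\infty$, and $G'^2+\Lambda G^2$ has a finite positive limit. Thus $G$ is bounded. It cannot tend to zero, for then $|G'|$ would have a positive limit. Since $|\xi|\sim s$, the assertion follows.
\end{remark}

\end{document}
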